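\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{opr}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{gypo}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}

\title{Proof of the finite Borsuk conjecture on $S^4_{1/\sqrt2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every diameter graph with edges of unit length on the four-dimensional sphere of radius $1/\sqrt2$ is $5$-colorable. This is the finite version of Borsuk's conjecture for that sphere. We also show that every diameter graph in $\R^4$ has a $5$-coloring in which no edge with an end on the circumscribed sphere is monochromatic. Both results come from one statement about vectors: finitely many nonzero vectors in $\R^m$, $m\ge5$, with pairwise nonnegative inner products can be split into $2^{m-3}+1$ classes with pairwise positive inner products. The conjecture for arbitrary finite sets in $\R^4$ is not settled here.
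\end{abstract}

\noindent\textbf{Keywords:} Borsuk's conjecture, diameter graph, chromatic number, orthogonality graph.

\section{Introduction}

In 1933 K. Borsuk \cite{Bor} asked whether every bounded set of positive diameter in $\R^d$ splits into $d+1$ parts of smaller diameter. For finite sets this is a coloring problem. Given a finite set $V$ of Euclidean diameter $1$, its \emph{diameter graph} has vertex set $V$, and two vertices are adjacent when their distance equals $1$. We speak of a diameter graph in $\R^d$, or on the sphere $S^d_r\subset\R^{d+1}$ of radius $r$, according to where $V$ lies. A part of $V$ has smaller diameter exactly when it is an independent set.

\begin{gypo}[Finite Borsuk conjecture]\label{cE}
Every diameter graph $G$ in $\R^d$ satisfies $\chi(G)\le d+1$.
\end{gypo}

In low dimensions the conjecture can be proved by counting edges. A diameter graph on $n$ vertices has at most $n$ edges in the plane (H. Hopf and E. Pannwitz \cite{HP}) and at most $2n-2$ edges in $\R^3$ (B. Gr\"unbaum \cite{Gr}, A. Heppes \cite{He}, S. Straszewicz \cite{St}). In $\R^4$ the number of edges can be quadratic, so this approach breaks down. The planar bound does survive in another form: A. Kupavskii and A. Polyanskii \cite{KP} proved Schur's conjecture that a diameter graph in $\R^d$ has at most $n$ cliques of size $d$. That theorem does not bound the chromatic number.

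J. Kahn and G. Kalai \cite{KK} disproved Conjecture \ref{cE} for large $d$. Finite counterexamples were later found in dimensions $65$ \cite{Bon}, $64$ \cite{JB} and $63$ \cite{Gri}. Dimension four is the first open case. For general bounded sets in $\R^4$, the bound of nine parts due to M. Lassak \cite{La} was recently lowered to eight \cite{TV}, seven \cite{ABPR} and six \cite{To}. The last bound is computer-assisted, and according to \cite{To} it was announced independently by Chalmers.

\begin{thm}[A. Tolmachev \cite{To}]\label{tT}
For $d=4,5,6,7,8$, every bounded set of positive diameter in $\R^d$ can be split into $6,12,31,45,89$ parts of smaller diameter, respectively.
\end{thm}

Diameter graphs on spheres are closely tied to those in Euclidean space. For instance, the induction in \cite{KP} passes through spheres of radius greater than $1/\sqrt2$. We state the spherical question separately, including the limiting radius.

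\begin{gypo}[Finite Borsuk conjecture for spheres]\label{cS}
Every diameter graph $G$ on $S^d_r$, where $r\ge1/\sqrt2$, satisfies $\chi(G)\le d+1$.
\end{gypo}

For $d=3$ and $r>1/\sqrt2$ this follows from the next result.

\begin{thm}[A. Kupavskii \cite{Ku}]\label{tK}
A diameter graph on $n$ vertices on $S^3_r$, $r>1/\sqrt2$, has at most $2n-2$ edges.
\end{thm}

On a sphere of radius $1/\sqrt2$, unit distance means orthogonality. This is the geometry of the lowest-dimensional known counterexample to Borsuk's original question.

\begin{thm}[OpenAI \cite{OA}]\label{tO}
The set of orthogonal projectors of rank one on $\R^4$, with the Frobenius metric, cannot be covered by ten sets of smaller diameter.
\end{thm}

This infinite set lies in a nine-dimensional affine space. After scaling to diameter $1$, it also lies on $S^9_{1/\sqrt2}$.

Section \ref{s2} contains our results and some open questions. Section \ref{s3} collects the elementary facts we use, and Section \ref{s4} contains the proofs.

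\section{New results and discussion}\label{s2}

Our main result proves Conjecture \ref{cS} for $d=4$ and $r=1/\sqrt2$, together with a part of Conjecture \ref{cE} for $d=4$.

\begin{thm}\label{tmain}
\begin{enumerate}
\item Every diameter graph on $S^4_{1/\sqrt2}$ is $5$-colorable.
\item Let $G$ be a diameter graph in $\R^4$ whose vertices lie in a closed ball of radius less than $1/\sqrt2$, and let $S$ be the boundary of the ball. Then the vertices of $G$ can be colored with five colors so that no edge with an end on $S$ is monochromatic.
\end{enumerate}
\end{thm}

The regular simplex on five vertices shows that five colors are needed in both parts. As far as we know, part 1 is the first proof of the finite Borsuk conjecture on a four-dimensional sphere of any radius $r\geq 1/\sqrt2$.\\

\textbf{Remark.} By Jung's theorem, the smallest ball containing a set of diameter $1$ in $\R^4$ has radius at most $\sqrt{2/5}$. Part 2 therefore applies to every diameter graph in $\R^4$. It gives $\chi(G)\le5$ whenever the vertices strictly inside the circumscribed sphere form an independent set. No assumption is made on the number, positions or degrees of these vertices.\\

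The proof works in all higher dimensions.

\begin{thm}\label{tgen}
For every $d\ge4$, both parts of Theorem \ref{tmain} hold for $S^d_{1/\sqrt2}$ and $\R^d$, with $2^{d-2}+1$ colors in place of five.
\end{thm}

For $d=4,\ldots,8$ this gives $5,9,17,33,65$ colors. These numbers are smaller than those of Theorem \ref{tT}, although in $\R^d$ they apply to a narrower class of sets.

Next we give an application to polytopes. Suppose that a polytope $P\subset\R^4$ satisfies $P=-cP^\circ$ for some $c>0$, where $P^\circ$ is the polar polytope. Any two vertices $x,y$ of $P$ then satisfy $\ip xy\ge-c$. Let $G(P)$ be the graph on the vertices of $P$ whose edges are the pairs with equality. If $P$ is also inscribed in a sphere centered at the origin, it is \emph{strongly self-dual} in the sense of L. Lov\'asz \cite{Lo}, who proved that $\chi(G(P))\ge5$ in this case.

\begin{cor}\label{cpol}
If $P=-cP^\circ$ is a polytope in $\R^4$, then $\chi(G(P))\le5$. In particular, $\chi(G(P))=5$ for every strongly self-dual $4$-polytope.
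\end{cor}

We now say what is not proved. In $\R^4$ we do not control the edges with both ends strictly inside the ball, so Conjecture \ref{cE} remains open for $d=4$. The obstacle is the last term of identity (\ref{elift}) below. Our argument also uses the finiteness of the graph, and we make no claim about infinite sets. Whether the finite and the general Borsuk numbers always agree is itself an open problem \cite[Problem 2.2]{Ka}.

Finally, Conjecture \ref{cS} with $r=1/\sqrt2$ fails in high dimensions. The example of \cite{Bon} has chromatic number at least $84$ and lies on a $64$-dimensional sphere of radius less than $1/\sqrt2$. Hence it embeds in $S^{65}_{1/\sqrt2}$. The next case to decide is the following.

\begin{prb}
Is every diameter graph on $S^5_{1/\sqrt2}$ $6$-colorable?
\end{prb}

\section{Preliminaries}\label{s3}

All the graphs above will be compared with graphs of the following kind.

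\begin{opr}
A finite set $X$ of nonzero vectors in $\R^m$ is \emph{acute} if $\ip xy\ge0$ for all $x,y\in X$. Its \emph{orthogonality graph} $O(X)$ has vertex set $X$, and $x,y$ are adjacent when $\ip xy=0$.
\end{opr}

Multiplying vectors by positive numbers keeps the set acute and does not change the graph. Two vectors that are positive multiples of each other are nonadjacent and have the same neighbors. For the purpose of coloring, we may therefore assume that no two vectors of $X$ are proportional.

An orthonormal basis of a $k$-dimensional Euclidean space determines $2^k$ \emph{orthants}. We take them to be open: an orthant consists of the vectors whose coordinates are nonzero and have prescribed signs.

\begin{obs}\label{oorth}
Two vectors in the same orthant have positive inner product.
\end{obs}

We will need some freedom in the choice of the basis.

\begin{lem}\label{lbasis}
Let $F$ be a finite set of nonzero vectors in a Euclidean space. Let $u,w\in F$, where $u$ is not a positive multiple of $w$. Then there is an orthonormal basis such that every vector of $F$ lies in an orthant, and $u,w$ lie in different orthants.
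\end{lem}

\begin{proof}
The vector $f=w/\|w\|-u/\|u\|$ satisfies $\ip fw>0>\ip fu$. Choose an orthonormal basis whose first vector is $f/\|f\|$. The first coordinates of $w$ and $u$ have opposite signs in this basis, and hence in all nearby bases. For a fixed nonzero vector and a fixed index, the bases in which the corresponding coordinate vanishes form a closed nowhere dense set. A nearby basis outside finitely many such sets has the required properties.
\end{proof}

\section{Proof}\label{s4}

\subsection{Reduction to an auxiliary theorem}

All results of Section \ref{s2} follow from the next theorem.

\begin{thm}\label{taux}
Let $m\ge5$ and let $X\subset\R^m$ be an acute set. Then
$$\chi(O(X))\le2^{m-3}+1.$$
\end{thm}

For $m=5$ the bound equals $5$ and is attained by an orthonormal basis. In terms of matrices, if a positive semidefinite matrix of rank at most $5$ has nonnegative entries and positive diagonal, then its indices can be split into five groups whose principal submatrices have only positive entries.

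We first derive Theorem \ref{tgen}, whose case $d=4$ is Theorem \ref{tmain}. For $x,y\in S^d_{1/\sqrt2}$ we have $\|x-y\|^2=1-2\ip xy$. Thus the vertices of a diameter graph on this sphere form an acute set in $\R^{d+1}$, and the graph is the orthogonality graph of that set. Theorem \ref{taux} with $m=d+1$ proves part 1.

For part 2, let the ball have center at the origin and radius $R<1/\sqrt2$. Put $c=1-2R^2>0$. For a vertex $x$ define
$$\delta(x)=R^2-\|x\|^2\ge0,\qquad
\bar x=\left(\sqrt2\,x,\ \frac{c+\delta(x)}{\sqrt c}\right)\in\R^{d+1}.$$
The vectors $\bar x$ are nonzero and distinct. Expanding the product gives
\begin{equation}\label{elift}
\ip{\bar x}{\bar y}=\bigl(1-\|x-y\|^2\bigr)+\frac{\delta(x)\delta(y)}{c}.
\end{equation}
Both terms on the right are nonnegative, so the vectors $\bar x$ form an acute set. Both terms vanish exactly when $xy$ is an edge with an end on $S$. Part 2 now follows from Theorem \ref{taux} as well.

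For Corollary \ref{cpol}, assign to each vertex $x$ of $P$ the vector $(x,\sqrt c)\in\R^5$. These vectors form an acute set whose orthogonality graph is $G(P)$.

\subsection{Sketch of the proof of Theorem \ref{taux}}

Lassak's bound \cite{La} is obtained by cutting off one cap and dividing the rest into orthants. We also use one exceptional class and a family of orthants, but we choose the exceptional class by means of the graph.

We sweep the set by a hyperplane through the origin and stop at the first vertex $q$ that has neighbors on both sides. Apart from some easily colored vertices, the part already swept is independent and receives one color. The hyperplane contains $q$ and a positive combination $p$ of the neighbors of $q$.

The vectors $p$, $q$ and the normal of the hyperplane are mutually orthogonal. Each of them has nonnegative inner product with all the vertices not yet swept. So every edge between such vertices projects to an obtuse pair in the remaining $m-3$ coordinates, and the $2^{m-3}$ orthants give a proper coloring of these vertices.

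At this point only $q$ lacks a color. Lemma \ref{lkey} shows that, for a suitable basis, one orthant color can be removed from all the neighbors of $q$. We then give this color to $q$.

\subsection{Proof of Theorem \ref{taux}}\label{s43}

We assume that no two vectors of $X$ are proportional. The words ``neighbor'' and ``independent'' refer to $O(X)$.\\

\textbf{Step 1. The sweep.} Let $e$ be the sum of the vectors of $X$. Then $\ip ex\ge\|x\|^2>0$ for every $x\in X$. Keeping $e$ fixed, rescale the vectors of $X$ so that $\ip ex=1$ for all of them. They are still distinct, so there is a vector $a$ for which the numbers $\ip ax$, $x\in X$, are pairwise different. Order $X$ according to these numbers.

Suppose that no vertex has both a smaller and a larger neighbor. Then every edge joins a vertex that has a smaller neighbor to a vertex that has none. The graph is bipartite, and we are done.

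Otherwise, let $q$ be the smallest vertex that has both a smaller and a larger neighbor. Divide the remaining vertices into three sets:
\begin{itemize}
\item $L$ consists of the vertices smaller than $q$ that have no smaller neighbor;
\item $M$ consists of the vertices smaller than $q$ that have a smaller neighbor;
\item $U$ consists of the vertices larger than $q$.
\end{itemize}
The set $L$ is independent. By the choice of $q$, a vertex of $M$ has no larger neighbor. Hence two vertices of $M$ are never adjacent, and all neighbors of a vertex of $M$ lie in $L$.

It is therefore enough to find a proper coloring of $L\cup\{q\}\cup U$ in which all of $L$ has one color, which we call $0$. Afterwards we can give any other color to $M$.\\

\textbf{Step 2. Coordinates.} Put $t=a-\ip aq\,e$. For $x\in X$ we have $\ip tx=\ip ax-\ip aq$. This number is negative on $L$, zero at $q$ and positive on $U$.

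Let $N$ be the set of neighbors of $q$. It is contained in $L\cup U$ and meets both sets. Hence there are positive numbers $\lambda_y$, $y\in N$, such that
$$p=\sum_{y\in N}\lambda_y\,y\qquad\text{satisfies}\qquad \ip tp=0.$$
Clearly $\ip pq=0$. Since $X$ is acute, $\ip px\ge0$ for all $x\in X$, and $\ip py\ge\lambda_y\|y\|^2>0$ for $y\in N$.

Thus $p,q,t$ are mutually orthogonal nonzero vectors. Rescale them to unit length, and let $Z$ be their orthogonal complement. Then $\dim Z=m-3\ge2$. Write each $x\in X$ as
$$x=\alpha(x)\,p+\beta(x)\,q+h(x)\,t+z(x),\qquad z(x)\in Z.$$
We have $\alpha,\beta\ge0$ on $X$, $h<0$ on $L$, and $h>0$ on $U$. For $y\in N$ we have $\beta(y)=0$ and $\alpha(y)>0$. The normalization $\ip ex=1$ is no longer needed, so we rescale the vectors of $N$ to obtain
\begin{equation}\label{enorm}
y=p+h(y)\,t+z(y)\qquad\text{for all } y\in N.
\end{equation}

If $x,y\in U$ are adjacent, then
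\begin{equation}\label{eobt}
\ip{z(x)}{z(y)}=-\alpha(x)\alpha(y)-\beta(x)\beta(y)-h(x)h(y)<0.
\end{equation}
In particular, a vertex $x\in U$ with $z(x)=0$ has no neighbors in $U$.\\

\textbf{Step 3. The choice of the orthants.} Let $B$ be the set of those vertices of $N\cap U$ that have a neighbor in $L$. The following lemma is proved in Section \ref{s44}.

\begin{lem}\label{lkey}
There are nonzero vectors $w\in Z$ and $u_y\in Z$, $y\in B$, with the following properties.
\begin{enumerate}
\item If $y\in B$ and $x\in U$ is a neighbor of $y$, then $\ip{u_y}{z(x)}\le0$.
\item The inequality $\ip{u_y}{w}\le0$ holds for all $y\in B$, with at most one exception. For an exceptional $y$, the vector $u_y$ is not a positive multiple of $w$.
\end{enumerate}
\end{lem}

Let $u=u_y$ if there is an exceptional vertex $y$, and let $u=-w$ otherwise. Apply Lemma \ref{lbasis} in $Z$ to the set consisting of $u$, $w$, all the vectors $u_y$, and all the nonzero vectors $z(x)$ with $x\in U$. We obtain a basis of $Z$. Denote by $Q$ the orthant containing $w$, and by $Q_y$ the orthant containing $u_y$.

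We claim that for every $y\in B$
\begin{equation}\label{efree}
Q_y\ne Q,\qquad\text{and}\qquad z(x)\notin Q_y\ \text{ for every neighbor } x\in U \text{ of } y.
\end{equation}
For an exceptional $y$, the first assertion holds by the choice of the basis. For the other vertices it follows from property 2 and Observation \ref{oorth}. The second assertion follows from property 1 and the same observation.\\

\textbf{Step 4. The coloring.} Our colors are $0$ and the $2^{m-3}$ orthants of $Z$. Give color $0$ to $L$. Color each $x\in U$ with $z(x)\ne0$ by the orthant containing $z(x)$. Color each $x\in U$ with $z(x)=0$ by an arbitrary orthant. By (\ref{eobt}) and Observation \ref{oorth}, this is a proper coloring of $L\cup U$.

Let $Y$ be the set of neighbors of $q$ that have color $Q$. Then $Y\subset N\cap U$, and $Y$ is independent, since it lies in one color class. We change the color of every $y\in Y$ as follows:
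\begin{itemize}
\item if $y\notin B$, it receives color $0$;
\item if $y\in B$, it receives color $Q_y$.
\end{itemize}

Let us check that the coloring of $L\cup U$ stays proper. Since $Y$ is independent, all neighbors of a recolored vertex keep their old colors. If $y\in Y\setminus B$, then $y$ has no neighbor in $L$, so none of its neighbors has color $0$. If $y\in Y\cap B$, then its neighbors in $L$ have color $0$. Each of its neighbors $x\in U$ has $z(x)\ne0$ by (\ref{eobt}), and so is colored by the orthant containing $z(x)$. By (\ref{efree}), this orthant is not $Q_y$.

By (\ref{efree}) again, none of the new colors is $Q$. So no neighbor of $q$ has color $Q$ any longer, and we give this color to $q$. All of $L$ still has color $0$, so by Step 1 the coloring extends to $M$. We have used at most $2^{m-3}+1$ colors, which proves Theorem \ref{taux}.\qed

\subsection{Proof of Lemma \ref{lkey}}\label{s44}

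If $B$ is empty, any nonzero $w$ will do, so assume that $B\ne\emptyset$. By (\ref{enorm}), for all $x\in X$ and $y,y'\in N$ we have
\begin{equation}\label{ediff}
\ip xy-\ip x{y'}=h(x)\bigl(h(y)-h(y')\bigr)+\ip{z(x)}{z(y)-z(y')}.
\end{equation}

We first find a vertex $y_*\in B$ and a nonzero vector $w\in Z$ such that every $y\in B\setminus\{y_*\}$ satisfies
\begin{equation}\label{estar}
h(y)\ge h(y_*),\qquad z(y)\ne z(y_*),\qquad \ip{w}{z(y)-z(y_*)}\le0.
\end{equation}

Choose $y_0\in B$ with the smallest value of $h$. By the definition of $B$, it has a neighbor $x_0\in L$. Apply (\ref{ediff}) with $x=x_0$, $y'=y_0$ and an arbitrary $y\in B$. The left side equals $\ip{x_0}{y}\ge0$, and $h(x_0)<0$. Therefore
\begin{equation}\label{elow}
\ip{z(x_0)}{z(y)-z(y_0)}\ \ge\ |h(x_0)|\,\bigl(h(y)-h(y_0)\bigr)\ \ge\ 0.
\end{equation}
There are two cases.\\

\textbf{(i)} $z(x_0)\ne0$. Put $y_*=y_0$ and $w=-z(x_0)$. The first condition in (\ref{estar}) holds by the choice of $y_0$, and the third holds by (\ref{elow}). If $z(y)=z(y_0)$ for some $y\in B$, then (\ref{elow}) forces $h(y)=h(y_0)$, and so $y=y_0$ by (\ref{enorm}). This gives the second condition.\\

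\textbf{(ii)} $z(x_0)=0$. Now (\ref{elow}) shows that $h$ is constant on $B$. By (\ref{enorm}), the vectors $z(y)$, $y\in B$, are then distinct. Take any nonzero $w\in Z$, and let $y_*$ maximize $\ip w{z(y)}$ over $B$. All three conditions in (\ref{estar}) hold.\\

For $y\in B\setminus\{y_*\}$ define
$$u_y=z(y)-z(y_*).$$
By (\ref{estar}), this vector is nonzero and $\ip{u_y}w\le0$. Let $x\in U$ be a neighbor of $y$. Since $\ip xy=0$, identity (\ref{ediff}) with $y'=y_*$ gives
$$\ip{z(x)}{u_y}=-\ip x{y_*}-h(x)\bigl(h(y)-h(y_*)\bigr).$$
The right side is nonpositive, because $X$ is acute, $h(x)>0$ and $h(y)\ge h(y_*)$. Hence property 1 holds for $y$.

It remains to define $u_{y_*}$. Consider the set
$$D=\{v\in Z:\ \ip v{z(x)}<0\ \text{ for every neighbor } x\in U \text{ of } y_*\}.$$
It is open, since $X$ is finite, and it contains $z(y_*)$ by (\ref{eobt}). As $\dim Z\ge2$, the set $D$ is not contained in the line spanned by $w$. Let $u_{y_*}$ be any vector of $D$ outside this line. It is nonzero, has property 1, and is not a multiple of $w$. Thus $y_*$ is the only possible exception in property 2, and the lemma is proved.\qed

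\end{document}
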